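\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\Ci}{\mathbf{C}}
\DeclareMathOperator{\RRe}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Invariant and almost invariant pure states\\ by elementary Hilbert space methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of Bratteli, Kishimoto and Robinson
on the approximation of invariant states by pure states. For amenable
discrete groups the proof starts from the definition of proper outerness and
uses only functional calculus, polarization and a F{\o}lner set. For compact
groups one argument covers the abelian and non-abelian cases.
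\end{abstract}

\section{Introduction}

Every state of an irreducible $C^*$-algebra of operators which contains no
non-zero compact operator is a weak$^*$-limit of vector states, and hence of
pure states. This is due to Glimm \cite{Gli}. If the state is invariant under
a group of automorphisms it is natural to ask that the approximating pure
states be invariant too. Fannes, Nachtergaele and Werner \cite{FNW} achieved
this for the shift on a spin chain, and Bratteli, Kishimoto and Robinson
\cite{BKR} then obtained two general theorems. For a properly outer action of
an amenable discrete group, with a faithful covariant irreducible
representation, the pure states can be chosen almost invariant in norm. For a
faithful action of a compact group on a separable algebra they can be chosen
invariant precisely when the action is a quasi-product action. Our purpose is
to simplify the proofs of these two theorems. We do not discuss the further
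result of \cite{BKR} on one-dimensional shifts.

The proof of the first theorem in \cite{BKR} combines Glimm's theorem, an
excision lemma proved in the bidual, two reductions to separable subalgebras,
and Kishimoto's theorem \cite{Kis2} that proper outerness implies a formally
stronger condition. We know of no other published proof. One could shorten it
by quoting the ideal structure theory of crossed products
(see \cite{Kis1}, \cite{OlP}, \cite{KwM}) and applying Glimm's theorem to the
crossed product, but that theory again rests on Kishimoto's condition.

In Section~2 we prove the first theorem without any of these results. The
idea is to estimate quadratic forms rather than norms of compressions. The
polarization identity then takes the place of Kishimoto's theorem, and a
recursive choice of orthonormal vectors takes the place of Glimm's theorem and
excision. Separability plays no role. The final step, summation over a
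F{\o}lner set, is that of \cite{BKR}. In Section~3 we deduce the second theorem
from one of the lemmas of Section~2 and the theorems of Kaplansky and Baire.
This avoids the spectral subspaces, stabilization and dual endomorphisms used
in \cite{BKR}.

\section{Construction of almost invariant vector states for actions of
amenable discrete groups}

We adopt the definitions of \cite{BKR}. For a $C^*$-algebra $\gA$ let $\gA_P$
consist of the positive contractions $x\in\gA$ such that $dx=d$ for some
non-zero positive $d\in\gA$. An automorphism $\beta$ is \emph{properly outer}
if, given $y\in\gA_P$ and $\varepsilon>0$, one can find $x\in\gA_P$ with $xy=x$
and $\|x\beta(x)\|<\varepsilon$. A representation $\pi$ is \emph{covariant} for
an action $\alpha$ of $G$ if $\pi(\alpha_g(x))=U_g\pi(x)U_g^*$ for some unitary
representation $U$ of $G$.

\begin{thm}[{\cite[Theorem~2.1]{BKR}}]\label{t1}
Let an amenable discrete group $G\neq\{e\}$ act on a $C^*$-algebra $\gA$ by
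automorphisms $\alpha_g$ which are properly outer for $g\neq e$, and let $\pi$
be a faithful covariant irreducible representation. Suppose that $\omega$ is an
invariant state, that $F\subseteq G$ and $\gF\subseteq\gA$ are finite, and that
$\varepsilon>0$. Then some vector state $\varphi$ of $\pi$, necessarily pure,
satisfies
\[
\|\varphi\circ\alpha_h-\varphi\|<\varepsilon\quad(h\in F),\qquad
|\varphi(x)-\omega(x)|<\varepsilon\quad(x\in\gF).
\]
\end{thm}

\begin{rem}
The condition $G\neq\{e\}$ is tacit in \cite{BKR}. It cannot be omitted, since
the trace on $M_2$ is not a limit of pure states.
\end{rem}

The proof requires one definition and two lemmas. Let $\gA$ be a
non-degenerate $C^*$-algebra of operators on a Hilbert space $\ch$ and put
$\gA^1=\gA+\Ci1$. States and automorphisms of $\gA$ are extended to $\gA^1$ in
the canonical way. Call a bounded operator $T$ on $\ch$ \emph{negligible} if
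for each non-zero $c\in\gA$ and each $\varepsilon>0$ there is a non-zero
$d\in\gA$ such that
\[
d\ch\subseteq c\ch\qquad\text{and}\qquad
|(T\xi,\xi)|\leq\varepsilon\|\xi\|^2\quad\text{for all }\xi\in d\ch .
\]
Here the ranges are not required to be closed. Two successive applications of
the definition show that the negligible operators form a linear space $\cn$.
This notion is a quadratic form version of Kishimoto's condition \cite{Kis1},
as formulated for elements of a bimodule in \cite[Section~4]{KwM}.

\begin{lemma}\label{l1}
Under the hypotheses of Theorem~\ref{t1}, identify $\gA$ with $\pi(\gA)$. Then
\begin{description}
\item[\rm(i)] $aU_g$ is negligible for all $a\in\gA^1$ and $g\neq e$,
\item[\rm(ii)] every non-zero element of $\gA$ has infinite rank.
\end{description}
\end{lemma}

\begin{proof}
(i) First consider $U_g$ itself. Given $c\in\gA$ with $\|c\|=1$, put
$y=f(cc^*)$, where $f\colon[0,1]\to[0,1]$ is continuous, zero on $[0,1/4]$ and
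one on $[1/2,1]$. Then $y\in\gA_P$ and $y\ch\subseteq c\ch$. Choose $x\in\gA_P$
with $xy=x$ and $\|x\alpha_g(x)\|<\varepsilon$, and a non-zero positive
$d\in\gA$ with $dx=d$. Since $d=xd=yxd$, one has $d\ch\subseteq c\ch$, and for
$\xi\in d\ch$
\[
|(U_g\xi,\xi)|=|(xU_gx\xi,\xi)|=|(x\alpha_g(x)U_g\xi,\xi)|
\leq\varepsilon\|\xi\|^2 .
\]
Thus $U_g\in\cn$.

Next, if $T\in\cn$ and $b$ is invertible in $\gA^1$, then $b^*Tb\in\cn$. Indeed,
if $d$ is chosen for $T$, $bc$ and $\varepsilon$, then $b^{-1}d$ serves for
$b^*Tb$, $c$ and $\varepsilon\|b\|^2$. Finally, we may assume $\|a\|<1$, and then
the polarization identity
\[
4\,aU_g=\sum_{z^4=1}z\,(1+za^*)^*\,U_g\,(1+za^*)
\]
shows that $aU_g\in\cn$.

(ii) Otherwise take a non-zero $c\in\gA$ of least rank, which is finite, and a
non-zero $\xi\in c\ch$. In the definition of negligibility one must now have
$d\ch=c\ch$, so $(T\xi,\xi)=0$ for every $T\in\cn$. Fix $g\neq e$. By (i) the
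non-zero vector $U_g\xi$ is orthogonal to $\gA\xi$, which contradicts
irreducibility.
\end{proof}

The second lemma does not involve the group. For $N=0$ it is Glimm's result
\cite{Gli}. The orthogonality used in its proof is the usual device for proving
convexity of essential numerical ranges (see, for example, \cite{LiP}), and the
rule for selecting the vectors is borrowed from Blackwell's approachability
argument \cite{Bla}.

\begin{lemma}\label{l2}
Let $\gA$ be a non-degenerate $C^*$-algebra on $\ch$ whose non-zero elements
have infinite rank, and let $\omega$ be a state on $\gA$. There is a net of unit
vectors $\psi_i\in\ch$ such that
\[
((x+N)\psi_i,\psi_i)\to\omega(x)\qquad\text{for all }x\in\gA^1,\ N\in\cn .
\]
\end{lemma}

\begin{proof}
Let $X$ be the linear space of operators $x+N$ with $x\in\gA^1$, $\omega(x)=0$
and $N\in\cn$. We first show that each $T=x+N\in X$ satisfies
\begin{equation}\label{e1}
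\RRe(T\xi,\xi)\leq2\|\xi\|^2
\quad\text{on some infinite-dimensional subspace.}
\end{equation}
Put $h=(x+x^*)/2$ and $k=(1-h)_+$. Then $\omega(k)\geq\omega(1-h)=1$, so $k\neq0$
and, by non-degeneracy, there is a non-zero $c\in k\gA$. As $k(1-h)k\geq0$, one
has $(h\xi,\xi)\leq\|\xi\|^2$ on $c\ch$. Choose a non-zero $d\in\gA$ with
$d\ch\subseteq c\ch$ and $|(N\xi,\xi)|\leq\|\xi\|^2$ on $d\ch$. Then $d\ch$ is the
required subspace.

Now fix $T_1,\ldots,T_n\in X$ and set
\[
w(\xi)=\big((T_1\xi,\xi),\ldots,(T_n\xi,\xi)\big)\in\Ci^n,
\qquad C=\sum_j\|T_j\|^2 .
\]
It suffices to find unit vectors $\psi$ for which the Euclidean norm
$|w(\psi)|$ is arbitrarily small. We choose unit vectors $\xi_1,\xi_2,\ldots$
recursively, writing $s_0=0$ and $s_m=w(\xi_1)+\cdots+w(\xi_m)$. Apply
(\ref{e1}) to $T=\sum_j\overline{(s_m)_j}\,T_j$. This gives a unit vector
$\xi_{m+1}$ which satisfies $\RRe(w(\xi_{m+1}),s_m)\leq2$ and is orthogonal to
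the finitely many vectors $\xi_l$, $T_j\xi_l$, $T_j^*\xi_l$ with $l\leq m$,
$j\leq n$. Therefore
\[
|s_{m+1}|^2\leq|s_m|^2+4+C ,
\]
and so $|s_m|^2\leq(4+C)m$. By the orthogonality,
$\psi=m^{-1/2}(\xi_1+\cdots+\xi_m)$ is a unit vector and $w(\psi)=s_m/m$. Hence
$|w(\psi)|^2\leq(4+C)/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Identify $\gA$ with $\pi(\gA)$ and put $\delta=\varepsilon^2/8$. By amenability
there is a finite set $\Lambda\subseteq G$ with
$|\Lambda\cap h\Lambda|>(1-\delta)|\Lambda|$ for all $h\in F$. Let $\psi_i$ be the
net of Lemma~\ref{l2}, which applies by Lemma~\ref{l1}(ii), and define
\[
\Phi_i=|\Lambda|^{-1/2}\sum_{g\in\Lambda}U_g\psi_i .
\]
For $x\in\gA^1$ and $h\in G$ one has
\[
(xU_h\Phi_i,\Phi_i)
=\frac1{|\Lambda|}\sum_{g,k\in\Lambda}
\big(\alpha_{g^{-1}}(x)\,U_{g^{-1}hk}\,\psi_i,\psi_i\big)
\;\longrightarrow\;\frac{|\Lambda\cap h\Lambda|}{|\Lambda|}\;\omega(x),
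\]
because the terms with $g\neq hk$ tend to zero by Lemma~\ref{l1}(i), and those
with $g=hk$ tend to $\omega(\alpha_{g^{-1}}(x))=\omega(x)$. In particular
$\|\Phi_i\|\to1$. Taking first $h=e$ and then $x=1$ one sees that, for large $i$,
the unit vector $\Phi=\Phi_i/\|\Phi_i\|$ satisfies
\[
|(x\Phi,\Phi)-\omega(x)|<\varepsilon\quad(x\in\gF),\qquad
\RRe(U_h\Phi,\Phi)>1-\delta\quad(h\in F).
\]
Let $\varphi$ be the vector state of $\Phi$. Then $\varphi\circ\alpha_h$ is the
vector state of $U_h^*\Phi$, and for $h\in F$
\[
\|\varphi\circ\alpha_h-\varphi\|\leq2\|U_h^*\Phi-\Phi\|<2(2\delta)^{1/2}
=\varepsilon .\qedhere
\]
\end{proof}

\section{Genericity of invariant pure states for actions of compact groups}

Let $\alpha$ be a continuous action of a compact group $G$ on a separable
$C^*$-algebra $\gA$, and let $E(x)=\int_G\alpha_g(x)\,dg$ be the expectation onto
the fixed point algebra $\gA^\alpha$. Denote by $S^\alpha$ the set of invariant
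states with the weak$^*$-topology. The invariant positive functionals of norm
at most one form a compact metrizable space, and $S^\alpha$ is a $G_\delta$ in
this space because the norm is lower semicontinuous. Thus $S^\alpha$ is a Baire
space, whether or not $\gA$ is unital.

For a faithful action of a non-trivial compact group, the term
\emph{quasi-product action} is defined by a list of equivalent conditions
\cite[Theorem~1]{BEK} (see \cite{Izu} for a recent account). As in \cite{BKR},
we use the following two:
\begin{description}
\item[\rm(Q1)] some faithful irreducible representation of $\gA$ remains
irreducible on $\gA^\alpha$,
\item[\rm(Q2)] for some invariant pure state $\omega$ on $\gA$, the cyclic
representation of $\gA^\alpha$ associated with $\omega|_{\gA^\alpha}$ is faithful.
\end{description}

\begin{thm}[{\cite[Theorem~3.1]{BKR}}]\label{t2}
For a faithful action $\alpha$ of a compact group $G\neq\{e\}$ on a separable
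$C^*$-algebra $\gA$, the following are equivalent:
\begin{description}
\item[\rm(1)] the action is quasi-product,
\item[\rm(2)] the invariant pure states are dense in $S^\alpha$.
\end{description}
In this case they form a dense $G_\delta$ in $S^\alpha$.
\end{thm}

We prove directly that (Q1)$\Rightarrow$(2)$\Rightarrow$(Q2), so nothing is
taken from \cite{BEK} except the definition of the class. It is well known that
the pure states of a separable $C^*$-algebra form a $G_\delta$ (see
\cite[Section~4.3]{Ped}), and we begin with an explicit form of this fact. For
a state $\omega$ and $x\in\gA$ put $y=x-\omega(x)1$ and
\[
q_x(\omega)=\inf_{a=a^*\in\gA}\big\{\omega((1-a)^2)+\omega(y^*a^2y)\big\}.
\]
As an infimum of continuous functions, $q_x$ is upper semicontinuous on the
states. Fix a dense sequence $(x_k)$ in $\gA$.

\begin{lemma}\label{l3}
A state $\omega$ is pure if and only if $q_{x_k}(\omega)=0$ for all $k$.
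\end{lemma}

\begin{proof}
Let $(\pi,\Omega)$ be the cyclic representation of $\omega$. Then
$\pi(y)\Omega\perp\Omega$, and the expression in braces equals
$\|\Omega-\pi(a)\Omega\|^2+\|\pi(ay)\Omega\|^2$. If $\omega$ is pure, Kaplansky's
density theorem allows one to let $\pi(a)$ tend strongly to the projection onto
$\Ci\Omega$, so $q_x(\omega)=0$. Conversely, for $T\in\pi(\gA)'$ and $a=a^*$,
\[
(T\pi(y)\Omega,\Omega)
=(T\pi(y)\Omega,\Omega-\pi(a)\Omega)+(T\pi(ay)\Omega,\Omega).
\]
Hence $q_x(\omega)=0$ implies $(T\pi(x)\Omega,\Omega)=\omega(x)(T\Omega,\Omega)$.
If this holds for a dense set of $x$ then $T^*\Omega\in\Ci\Omega$. As $\Omega$ is
separating for $\pi(\gA)'$, it follows that $T$ is a scalar.
\end{proof}

Consequently the invariant pure states are the intersection of the open sets
\[
O_{k,n}=\{\omega\in S^\alpha: q_{x_k}(\omega)<1/n\},\qquad k,n=1,2,\ldots .
\]

\begin{proof}[Proof of Theorem~\ref{t2}]
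(Q1)$\Rightarrow$(2). Let $\gA$ act on $\ch$ in the representation of (Q1). Its
non-zero elements have infinite rank. For otherwise the compact operators would
form the smallest non-zero closed ideal of $\gA$. Each $\alpha_g$ would preserve
this ideal and so be implemented by a unitary on $\ch$. This unitary would
commute with $\gA^\alpha$ and hence be a scalar, making the action trivial.

Fix $\omega\in S^\alpha$. By Lemma~\ref{l2} there are unit vectors $\psi_i$ whose
vector states $\varphi_i$ converge to $\omega$. The invariant states
$\omega_i=\varphi_i\circ E$ then converge to $\omega\circ E=\omega$. We claim that
$q_x(\omega_i)\to0$ for each $x\in\gA$. Put $y_i=x-\omega_i(x)1$. For selfadjoint
$a\in\gA^\alpha$ one has
\[
q_x(\omega_i)\leq\|\psi_i-a\psi_i\|^2+\int_G\|a\,\alpha_g(y_i)\psi_i\|^2\,dg .
\]
Since $\gA^\alpha$ is irreducible, Kaplansky's theorem gives a net of selfadjoint
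contractions $a\in\gA^\alpha$ converging strongly to the projection onto
$\Ci\psi_i$. The convergence is uniform on the compact set
$\{\alpha_g(y_i)\psi_i:g\in G\}$. Therefore
\[
q_x(\omega_i)\leq\int_G|\varphi_i(\alpha_g(x))-\omega_i(x)|^2\,dg .
\]
But the orbit of $x$ is norm compact, so $\varphi_i(\alpha_g(x))\to\omega(x)$
uniformly in $g$, and also $\omega_i(x)\to\omega(x)$. This proves the claim. Thus
each $O_{k,n}$ is dense in $S^\alpha$, and by Baire's theorem so is their
intersection.

(2)$\Rightarrow$(Q2). Let $(b_k)$ be a dense sequence in the positive elements
of $\gA^\alpha$ of norm one, and put $c_k=(b_k-1/2)_+\neq0$. Every non-zero closed
ideal of $\gA^\alpha$ contains some $c_k$, since some $b_k$ has norm less than
$1/2$ modulo the ideal. The set $W_k=\{\omega\in S^\alpha:\omega(c_k)>0\}$ is
open, and it contains $\varphi\circ E$ for any state $\varphi$ with
$\varphi(c_k)>0$. Forming convex combinations with this state shows that $W_k$
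is dense. By (2) the $O_{k,n}$ are dense as well, so Baire's theorem gives an
invariant pure state $\omega$ which lies in every $W_k$. The kernel of the cyclic
representation of $\omega|_{\gA^\alpha}$ contains no $c_k$ and is therefore zero.
\end{proof}

\end{document}
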